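\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\Sperner}{\textsc{Sperner}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\outofk}{$3$-out-of-$(k{+}1)$}

\title{Tight Hardness of Approximate Sperner\\ and Applications to Envy-Free Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Sperner coloring of the $k$-dimensional simplex has a small simplex with all $k+1$ colors. Gao, Roghani, Rubinstein and Saberi (FOCS 2024) showed that it is hard to find one with even three colors. Their result weakens quickly as the dimension grows: at side length $\eps$ it gives roughly $(1/\eps)^{\Omega(1/k)}$ queries, and \PPAD-hardness for $k\le\log^{1-\Omega(1)}(1/\eps)$.

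We remove the dimension from the exponent. Finding three colors takes $\Omega(1/(\eps k^3))$ deterministic queries and $\Omega(1/(\eps k^3\log^2(1/\eps)))$ randomized queries. Since $O(1/\eps)$ queries always suffice, the deterministic query complexity is $\Theta(1/\eps)$ in every fixed dimension $k\ge2$. We also prove \PPAD-completeness for every $k\le\poly(\log(1/\eps))$.

Both results hold for the symmetric colorings that arise in fair division. As a consequence, the same bounds hold for making just three agents $\eps$-envy-free with $k$ cuts, under general continuous utilities and with disconnected shares allowed.
\end{abstract}

\section{Introduction}

Sperner's lemma~\cite{Spe28} underlies many existence theorems in topology and economics. Triangulate a large $k$-dimensional simplex, and color each vertex with one of $k+1$ colors, using color $i$ only where the $i$-th barycentric coordinate is positive. The lemma promises a small simplex that carries every color. Finding it is \PPAD-complete~\cite{Pap94}, already in the plane~\cite{CD09}.

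Gao, Roghani, Rubinstein and Saberi~\cite{GRRS24} asked what happens if we settle for fewer colors. Two colors can be found by binary search, and they proved that three colors are hard to find in every fixed dimension. Such a result does not follow from planar hardness. The algorithm only needs one trichromatic simplex, and additional dimensions give it many more places to look.

The bounds of~\cite{GRRS24} leave open the possibility that this freedom helps a great deal. At side length $\eps$, their query lower bound is about $(1/\eps)^{\Omega(1/k)}$, and it says nothing once $k\ge\log(1/\eps)$. On the other side, an algorithm can ignore all but a two-dimensional face and finish in $O(1/\eps)$ queries. We show that this algorithm is optimal up to a factor polynomial in $k$.

\begin{theorem}[Informal version of Theorems~\ref{thm:query} and~\ref{thm:ppad}]
Finding a trichromatic small simplex in a $k$-dimensional Sperner coloring of side length $\eps$ takes $\Omega(1/(\eps k^3))$ deterministic queries. Randomization saves at most a factor $O(\log^2(1/\eps))$ from this bound. When the coloring is given by a circuit, the problem is \PPAD-complete for all $2\le k\le\poly(\log(1/\eps))$.
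\end{theorem}

So the exponent of $1/\eps$ is exactly $1$ whenever $k\le(1/\eps)^{o(1)}$, and the lower bound remains polynomial up to $k=(1/\eps)^{1/3-\Omega(1)}$. The range of the \PPAD\ result is the largest one can expect (Remark~\ref{rem:range}).

\subsubsection*{Cake cutting}

The application that motivated~\cite{GRRS24} is envy-free division of the interval $[0,1]$ among $p$ agents. Utilities are Lipschitz in the cuts, are positive exactly on nonempty pieces, and may depend on the whole partition. The task is relaxed in two ways: we may use any number $k\ge p-1$ of cuts and give out unions of pieces, and only three agents need to be $\eps$-envy-free. For this task \cite{GRRS24} prove a lower bound of $(1/\eps)^{\Omega(1/k)}/\poly(\log(1/\eps))$ queries, and \PPAD-hardness when $k<\log^{1-\delta}(1/\eps)$ for a constant $\delta>0$. Our results transfer with only a constant-factor loss.

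\begin{theorem}[Informal version of Theorem~\ref{thm:cake}]
For any fixed numbers of agents and cuts, making three agents $\eps$-envy-free has deterministic query complexity $\Theta(1/\eps)$ and randomized query complexity $\widetilde\Theta(1/\eps)$. The lower bounds degrade only by a factor $k^3$ as the number of cuts grows, and the problem is \PPAD-complete for any $\poly(\log(1/\eps))$ number of cuts.
\end{theorem}

\subsection{Closely related work}

The closest work is~\cite{GRRS24}. We take from it the problem, the symmetry condition, the cake model, the plan of introducing colors one at a time while protecting the walls between older colors, and the reduction from colorings to utilities. We do not use its theorems. Gao, Hollender and Rubinstein~\cite{GHR25} proved an analogous high-to-low-dimensional hardness result for the Borsuk--Ulam theorem and the class \textsf{PPA}. In a different regime, with large dimension and constant precision, Rubinstein's work on Brouwer fixed points~\cite{Rub16} concerns missing a small fraction of the colors; see the discussion in~\cite{GRRS24}.

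For $k=2$ the deterministic query complexity $\Theta(1/\eps)$ is due to Crescenzi and Silvestri~\cite{CS98} and to Friedl, Ivanyos, Santha and Verhoeven~\cite{FISV09}. Hiding a fixed point at the end of a path goes back to Hirsch, Papadimitriou and Vavasis~\cite{HPV89}, and Chen and Teng~\cite{CT07} obtained tight randomized bounds for discrete Brouwer fixed points in fixed dimension. In the language of colorings, these results are about finding \emph{all} the colors. Our hidden path has a clock coordinate and is random at many scales. Both devices come from lower bounds for local search, by Zhang~\cite{Zha09} and by Sun and Yao~\cite{SY09} respectively. We give a direct analysis of the version we need.

For cake cutting, Deng, Qi and Saberi~\cite{DQS12} treat general preferences when every agent must be envy-free and pieces are connected. In that setting, hardness is now known for much more restricted utilities: four non-monotone interval valuations~\cite{HR23}, three such valuations~\cite{HMR26}, and seven additive valuations, for which Mackenzie and Suzuki~\cite{MS26} prove a lower bound of $\Omega(\eps^{-1/3})$ queries. Those results allow neither envious agents nor extra cuts, so they are incomparable with ours.

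Some questions remain. We do not know whether the factor $\log^2(1/\eps)$ in the randomized bound is necessary. The factor $k^3$ cannot be improved below $k$ (Lemma~\ref{lem:upper}), and we do not determine the right power. The question from~\cite{GRRS24} of whether a piece's value can be made to depend only on its endpoints also remains open.

\section{Overview of techniques}

The construction of~\cite{GRRS24} adds one color at a time. A new color is dangerous only near a \emph{wall}, where two older colors meet. They therefore stand a shrunken copy of a hard planar instance on every wall. The next color needs still smaller copies on the walls of these copies, so the losses in precision multiply over the $k$ steps.

\subsubsection*{The key idea}

We never shrink anything. As the coordinate $x_j$ grows, color $j$ takes over everywhere except in a thin \emph{film} around the old walls, where the old colors still show. The film then drifts sideways along a hidden path, and it ends when $x_j$ passes a known threshold. Three colors can meet only at the end of a film. A query outside the film sees color $j$ whichever side it is on, so binary search does not help to locate it. The algorithm can do little better than follow the path one grid step at a time.

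When color $j+1$ arrives, its film only has to be a few grid steps wider than the film of color $j$. The losses now add. Moreover, a single path can move all the walls: the wall of color $i$ uses the largest later coordinate as its clock. A color query then amounts to $O(k^2)$ probes into one planar path.

\subsubsection*{Challenge: ignoring empty pieces}

For cake cutting, the coloring must not notice where the zero coordinates are. So the width of the film that color $j$ leaves around wall $i$ cannot be proportional to $j-i$. We make it proportional to $x_i+\dots+x_{j-1}$, the length of cake separating the left ends of the two pieces. Empty pieces contribute nothing to this sum, and every piece long enough to matter contributes a few grid steps.

\subsubsection*{Challenge: starting from a \PPAD-hard instance}

The films need a path that never moves backward in time, and the planar instances of~\cite{CD09} do not have this form. For \PPAD-hardness we use a different reduction. A planar instance can be viewed as a Lipschitz rule that takes three nonnegative weights and sets one of them to zero, except at points that reveal a solution. We hash the candidate colors into three groups and use the rule to eliminate a whole group. After $O(\log k)$ rounds with suitable hash functions, at most two candidates survive. Symmetry comes from using fixed locations on the cake as the candidates.

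\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$, and take logarithms in base $2$. Throughout, $k\ge2$ and $K=k+1$. The simplex and its grid are
\[
\Delta^k=\Big\{x\in\R_{\ge0}^{K}:\sum_i x_i=1\Big\},\qquad
\Delta^k(N)=\Big\{x\in\Z_{\ge0}^{K}:\sum_i x_i=N\Big\}.
\]
The side length of the grid is $1/N$. Grid points $x,y$ are \emph{neighbors} if $\|x-y\|_\infty\le1$; in particular, a point is its own neighbor. A \emph{Sperner coloring} is a map $C:\Delta^k(N)\to[K]$ with $x_{C(x)}>0$ for all $x$. A \emph{trichromatic triple} consists of three pairwise neighbors with three different colors. For $k=2$, finding one is the problem 2D-\Sperner. We use two known results about it.

\begin{fact}[\cite{CD09}]\label{fact:cd}
2D-\Sperner\ is \PPAD-complete when $N$ is written in binary and $C$ is given by a circuit.
\end{fact}

\begin{fact}[\cite{FISV09}]\label{fact:alg}
2D-\Sperner\ can be solved deterministically with $O(N)$ queries to $C$.
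\end{fact}

\paragraph{Interpolating a coloring.}
The \emph{cuts} of $x\in\Delta^k$ are $c_i(x)=x_1+\dots+x_i$ for $0\le i\le K$. For $\theta\in[0,1)$, define the \emph{rounding} $x^\theta\in\Delta^k(N)$ by
\[
x^\theta_i=\lfloor Nc_i(x)+\theta\rfloor-\lfloor Nc_{i-1}(x)+\theta\rfloor .
\]
Given a Sperner coloring $C$, let $\overline C_i(x)=\Pr_\theta[C(x^\theta)=i]$, where $\theta$ is uniform. This is the usual linear interpolation on Kuhn's triangulation.

\begin{lemma}\label{lem:interp}
For all $x,y\in\Delta^k$ and $i\in[K]$:
\begin{enumerate}
\item The roundings of $x$ are pairwise neighbors. If $\overline C(x)$ has three positive entries, the roundings contain a trichromatic triple.
\item $\overline C_i(x)\le Nx_i$.
\item $|\overline C_i(x)-\overline C_i(y)|\le N\sum_{j=1}^k|c_j(x)-c_j(y)|$.
\end{enumerate}
For rational $x$, the roundings and $\overline C(x)$ can be computed in polynomial time with at most $K$ queries to $C$.
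\end{lemma}
\begin{proof}
We have $x_i^\theta\in\{\lfloor Nx_i\rfloor,\lceil Nx_i\rceil\}$, which gives the first item. For the second, $C(x^\theta)=i$ forces $x_i^\theta\ge1$, and $\mathbb E[x_i^\theta]=Nx_i$. The third follows from $\Pr[\lfloor a+\theta\rfloor\ne\lfloor b+\theta\rfloor]\le|a-b|$ and a union bound. Finally, $x^\theta$ changes only when $\theta$ equals the fractional part of $-Nc_j(x)$ for some $j\in[k]$.
\end{proof}

\section{Approximate Sperner: Formulation and Statement of Results}

The following problem is the one introduced in~\cite{GRRS24}, written in integer coordinates.

\begin{definition}
A Sperner coloring $C$ is \emph{symmetric} if, whenever $x$ and $y$ have the same sequence of positive entries, $C(x)$ and $C(y)$ point to the same position of that sequence. In \outofk\ Approximate Symmetric \Sperner, the input is a symmetric Sperner coloring of $\Delta^k(N)$ and the goal is a trichromatic triple.
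\end{definition}

As in~\cite{GRRS24}, the conditions on $C$ are promises. Lower bounds for the symmetric problem also apply to unrestricted Sperner colorings. Our query bound holds for a stronger oracle: a \emph{neighborhood query} at $x$ returns the colors of all neighbors of $x$.

\begin{theorem}\label{thm:query}
Let $k,N\ge2$, and consider an algorithm for \outofk\ Approximate Symmetric \Sperner\ that makes at most $Q$ neighborhood queries.
\begin{enumerate}
\item If it is deterministic and always correct, then $Q+1\ge N/(1830(k+1)^3)$.
\item If it is randomized, then on some instance it succeeds with probability $O\big((Q+1)k^3\log^2N/N\big)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ppad}
2D-\Sperner\ on $\Delta^2(T)$ reduces to \outofk\ Approximate Symmetric \Sperner\ on $\Delta^k(N)$ for every
\[
N\ge24K^2(24T)^{R},\qquad\text{where }R=\lceil9\log(2K)\rceil .
\]
The reduction takes time polynomial in $k$, $\log N$ and the size of the planar instance. Consequently, for every polynomial-time computable $k(n)$ with $2\le k(n)\le\poly(n)$, the problem with $k=k(n)$ and $N=2^n-1$ is \PPAD-complete.
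\end{theorem}

For comparison, the main theorem of~\cite{GRRS24} needs side length $2^{-4kn}$ in the last statement, and at that side length it gives $2^{\Omega(n)}/\poly(n,k)$ queries. The next lemma shows how little room is left in Theorem~\ref{thm:query}.

\begin{lemma}\label{lem:upper}
A trichromatic triple of any Sperner coloring of $\Delta^k(N)$ can be found with $O(N)$ ordinary queries. If $\mu=\lfloor K/3\rfloor$ divides $N$, then $O(N/\mu)$ queries suffice.
\end{lemma}
\begin{proof}
For the first claim, apply Fact~\ref{fact:alg} to the face spanned by the first three coordinates. For the second, send $a\in\Delta^2(N/\mu)$ to the point made of $\mu$ copies of $a$ followed by zeros, and color $a$ by the color of that point modulo $3$. This is a planar Sperner coloring, and its trichromatic triples map to trichromatic triples.
\end{proof}

\begin{remark}\label{rem:range}
An instance in dimension $k$ has size at least $k$, and it can be solved in time polynomial in its size and $N$ by searching one face. So \PPAD-hardness with $\log N=k^{o(1)}$ would solve every \PPAD\ problem of size $s$ in time $2^{s^{o(1)}}$.
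\end{remark}

\section{Cake Cutting: Formal Model and Statement of Result}

We use the model of~\cite{GRRS24}, with the Lipschitz constant normalized to $1$.

\paragraph{Cuts and pieces.}
A $k$-cut $0\le c_1\le\dots\le c_k\le1$ divides the cake into $K$ open intervals, some of which may be empty. We identify it with the vector $x\in\Delta^k$ of their lengths. Two $k$-cuts are \emph{equivalent} if they produce the same nonempty pieces, that is, if they have the same sequence of positive entries.

\paragraph{Utilities.}
Agent $d$ has a value $v_d(x,i)\in[0,1]$ for the $i$-th piece of $x$. We require that:
\begin{itemize}
\item $v_d(x,i)>0$ if and only if $x_i>0$;
\item $|v_d(x,i)-v_d(y,i)|\le\sum_{j=1}^k|c_j(x)-c_j(y)|$;
\item equivalent $k$-cuts give the same value to the same interval.
\end{itemize}
A \emph{value query} returns $v_d(x,i)$. In the circuit setting, utilities are given by procedures that evaluate them on rational inputs within a stated polynomial time bound.

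\paragraph{Allocations.}
An allocation to $p$ agents consists of a $k$-cut and a partition of its pieces into $p$ bundles, one per agent. The value of a bundle is the sum of the values of its pieces. An agent is \emph{$\eps$-envy-free} if she values no bundle more than $\eps$ above her own.

\begin{theorem}\label{thm:cake}
Let $3\le p\le k+1$ and $0<\eps\le1/20$. Consider the problem of finding an allocation with $k$ cuts in which at least three of the $p$ agents are $\eps$-envy-free.
\begin{enumerate}
\item It can be solved deterministically with $O(1/\eps)$ value queries.
\item Deterministic algorithms need $\Omega(1/(\eps k^3))-2$ value queries. Randomized algorithms with constant success probability need $\Omega(1/(\eps k^3\log^2(1/\eps)))-2$.
\item It is \PPAD-complete for $\eps=2^{-n}$ and any polynomial-time computable $p(n),k(n)$ with $3\le p(n)\le k(n)+1\le\poly(n)$.
\end{enumerate}
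The hardness results hold even when all agents have the same utility.
\end{theorem}

\section{Warmup: Finding the End of a Hidden Path}\label{sec:path}

A \emph{path} of length $\ell$ is a function $f:\{0,\dots,\ell\}\to\Z$ with $f(0)=0$ and $|f(t+1)-f(t)|\le1$. In particular $|f(t)|\le t$. A \emph{probe} is a pair $(t,a)\in\{0,\dots,\ell\}\times\Z$, and $t$ is its \emph{time}. The probe \emph{hits} if $f(t)=a$, in which case the oracle reveals $f(0),\dots,f(t)$. Otherwise the oracle only reports a miss. The goal is to make a probe that hits at time $\ell$.

\subsection{Deterministic algorithms}

\begin{lemma}\label{lem:det}
A deterministic algorithm needs at least $\ell$ probes in the worst case to hit at time $\ell$.
\end{lemma}
\begin{proof}
Let $S$ be the set of probes made so far, and let $S_t=\{a:(t,a)\in S\}$. A \emph{walk} from $(t,a)$ is a sequence $(t,a_t),\dots,(\ell,a_\ell)$ with $a_t=a$ and consecutive heights differing by at most $1$. Call $(t,a)$ \emph{blocked} if every walk from it meets $S$, and let $B_t$ be the set of blocked heights at time $t$. Then $B_\ell=S_\ell$, and for $t<\ell$,
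\[
B_t=S_t\cup\{a:a-1,\,a,\,a+1\in B_{t+1}\}.
\]
These sets are finite. If $B_{t+1}$ is nonempty, its maximum is missing from the second set in the union, so $|B_t|\le|S_t|+|B_{t+1}|-1$. Summing over $t$ shows that
\begin{equation}\label{eq:blocked}
\text{if }B_1,\dots,B_\ell\text{ are all nonempty, then }|S|\ge\ell .
\end{equation}

The adversary commits to a prefix $f(0),\dots,f(\tau)$, starting with $\tau=0$. It maintains two invariants: some continuation of the prefix avoids all probes of time greater than $\tau$, and $B_1,\dots,B_\tau$ are nonempty. Probes of time at most $\tau$ are answered from the prefix.

Consider a new probe $q$ of time $t>\tau$. If some continuation avoids $q$ as well as the earlier probes of time greater than $\tau$, the adversary reports a miss. Otherwise it takes a continuation that avoids those earlier probes. This continuation passes through $q$. The adversary commits to it up to time $t$, reports a hit, and sets $\tau=t$. Every newly committed point is blocked by $S\cup\{q\}$, since a walk from it avoiding $S\cup\{q\}$ would complete a continuation that allowed a miss. Both invariants are therefore preserved, and all answers agree with some path.

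A hit at time $\ell$ forces $\tau=\ell$, so \eqref{eq:blocked} applies.
\end{proof}

\subsection{Randomized algorithms}

\begin{lemma}\label{lem:rand}
For $\ell\ge2$, there is a distribution over paths on which any algorithm making $P$ probes hits at time $\ell$ with probability $O(P\log^2\ell/\ell)$.
\end{lemma}
\begin{proof}
Let $L=\lfloor\log\ell\rfloor+1$. A \emph{block} is a subset of $[\ell]$ of the form $\{j2^h+1,\dots,(j+1)2^h\}$, with integers $j,h\ge0$. For each block $I$, draw an independent coefficient $\xi_I$ uniformly from $\{0,1/\ell,\dots,(\ell-1)/\ell\}$. Set
\[
f(t)=\Big\lfloor\frac1L\sum_I\xi_I\,|I\cap[t]|\Big\rfloor .
\]
Each integer lies in at most $L$ blocks, so $f$ is a path. Let $\mathcal F_\tau$ denote the coefficients of the blocks that meet $[\tau]$. They determine $f(0),\dots,f(\tau)$. With $\lambda=8L$, we claim that
\begin{equation}\label{eq:spread}
\Pr[f(t)=a\mid\mathcal F_\tau]\le\frac{\lambda}{t-\tau}\qquad\text{for all }t>\tau\text{ and }a\in\Z .
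\end{equation}
Indeed, any $2^{h+1}-1$ consecutive elements of $[\ell]$ contain a block of size $2^h$. Hence $\{\tau+1,\dots,t\}$ contains a block $I$ with $|I|\ge(t-\tau)/4$. Fix all coefficients except $\xi_I$. The expression inside the floor is then uniform on an arithmetic progression with $\ell$ terms and step $|I|/(\ell L)\le1$. At most $2\ell L/|I|$ terms lie in $[a,a+1)$, which proves \eqref{eq:spread}.

\paragraph{The frontier.}
By averaging, we may assume that the algorithm is deterministic. For the analysis we maintain a frontier $\tau$, initially $0$, and reveal $\mathcal F_\tau$. With $S$ the set of probes made so far, define the \emph{load}
\[
\Lambda(\tau)=\sum_{(t,a)\in S:\ t>\tau}\frac{\lambda}{t-\tau}.
\]
The frontier moves in two ways. Before each probe, we increase $\tau$ by $1$ for as long as $\Lambda(\tau)>1/2$; these are \emph{free steps}. They stop by time $\ell$, because $\Lambda(\ell)=0$. When a probe of time $t>\tau$ hits, the frontier \emph{jumps} to $t$. If the algorithm succeeds, the final frontier is $\ell$.

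\paragraph{Free steps.}
A probe contributes at most $\lambda H_\ell$ to the load summed over all frontier positions, where $H_\ell=\sum_{j\le\ell}1/j$. Free steps start from distinct positions, each with load above $1/2$. So there are at most $2P\lambda H_\ell$ of them.

\paragraph{Jumps.}
Condition on the entire history just before a probe, after the free steps. All earlier probes of time greater than $\tau$ have missed. The answers to the other probes are determined by $\mathcal F_\tau$. Hence a choice of coefficients produces this history exactly when it agrees with the revealed $\mathcal F_\tau$ and makes all earlier probes of time greater than $\tau$ miss.

Given $\mathcal F_\tau$ alone, those misses have probability at least $1-\Lambda(\tau)\ge1/2$, by \eqref{eq:spread}. So, given the history, a new probe of time $t>\tau$ hits with probability at most $2\lambda/(t-\tau)$. The expected length of the resulting jump is at most $2\lambda$.

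Altogether, the expected final frontier is at most $2P\lambda(H_\ell+1)=O(P\log^2\ell)$. Markov's inequality finishes the proof.
\end{proof}

\section{Query Complexity of Approximate Symmetric Sperner}\label{sec:query}

We now prove Theorem~\ref{thm:query}. Both of its bounds are trivial when $N<150K^2$, so assume $N\ge150K^2$ and set $\ell=\lfloor N/(5K)\rfloor$. Then
\begin{equation}\label{eq:params}
\ell\ge30K\qquad\text{and}\qquad5K\ell\le N\le10K\ell .
\end{equation}

\subsection{The hard instances}

Fix a path $f$ of length $\ell$. For $x\in\Delta^k(N)$ and $1\le i<j\le K$, and also for $i=K$ in the first three lines, define
\begin{align*}
u_i(x)&=x_i-(2\ell+1) &&\text{(height)},\\
t_i(x)&=\min\big\{\ell,\ \max\{0,u_{i+1}(x),\dots,u_K(x)\}\big\} &&\text{(clock)},\\
g_i(x)&=u_i(x)-f(t_i(x)) &&\text{(signed distance to wall $i$)},\\
W_{ij}(x)&=\tfrac3\ell\,(x_i+\dots+x_{j-1}) &&\text{(film width)}.
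\end{align*}
By \eqref{eq:params}, every width is at most $30K$. If $x$ and $y$ are neighbors, their heights and clocks differ by at most $1$, and so
\begin{equation}\label{eq:stable}
|g_i(x)-g_i(y)|\le2,\qquad|W_{ij}(x)-W_{ij}(y)|\le3K/\ell\le1 .
\end{equation}

\begin{definition}[The coloring $C_f$]
At a point $x$, an index $j\in[K]$ is
\begin{itemize}
\item \emph{large} if $u_j(x)\ge\ell+1$;
\item \emph{masked} if $|g_i(x)|\le W_{ij}(x)$ for some $i<j$, in which case we say that $i$ \emph{masks} $j$;
\item \emph{eligible} if it is large, or if $g_j(x)\ge0$ and it is not masked.
\end{itemize}
The color $C_f(x)$ is the largest eligible index.
\end{definition}

\subsection{Key properties}

\paragraph{Property I: validity and symmetry.}

\begin{lemma}\label{lem:valid}
$C_f$ is a symmetric Sperner coloring. Every index $j$ eligible at $x$ satisfies $g_j(x)\ge0$ and $x_j\ge\ell+1$.
\end{lemma}
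\begin{proof}
Some coordinate is at least $N/K\ge5\ell\ge3\ell+2$. Its index is large, so $C_f(x)$ is defined. Since $|f|\le\ell$, a large index has $g_j>0$. Thus every eligible index has $g_j\ge0$, which gives $u_j\ge-\ell$ and $x_j\ge\ell+1$. In particular $C_f$ is a Sperner coloring.

Suppose $x_i=0$. Then $g_i\le-(\ell+1)<-30K$, so $i$ is not eligible and masks no index. It also has no effect on any clock, and it adds nothing to any width. Hence eligibility is determined by the sequence of positive entries, and $C_f$ is symmetric.
\end{proof}

\paragraph{Property II: solutions lie at the end of the path.}
Say that an index $i$ is \emph{near} at $x$ if $|g_i(x)|\le30K$. An index that masks another is always near.

\begin{lemma}\label{lem:end}
Let $x,y,z$ be pairwise neighbors with $C_f(x)<C_f(y)<C_f(z)$. Then some index $i$ is near at $z$ and has $t_i(z)=\ell$.
\end{lemma}
\begin{proof}
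Write $j=C_f(y)$ and $j'=C_f(z)$. By Lemma~\ref{lem:valid}, $g_j(y)\ge0$ and $z_j\ge y_j-1\ge\ell$. Thus $\frac3\ell z_j\ge3$.

We first show that $j'$ is masked at $z$. Since $C_f(x)<j$, the index $j$ is not eligible at $x$. This leaves two cases.

\emph{Case 1: $g_j(x)<0$.} By \eqref{eq:stable}, $g_j(z)$ is within $2$ of both the negative number $g_j(x)$ and the nonnegative number $g_j(y)$. So $|g_j(z)|\le2\le\frac3\ell z_j\le W_{jj'}(z)$, and $j$ masks $j'$ at $z$.

\emph{Case 2: some $i<j$ masks $j$ at $x$.} By \eqref{eq:stable},
\[
|g_i(z)|\le W_{ij}(x)+2\le W_{ij}(z)+3\le W_{ij}(z)+\tfrac3\ell z_j\le W_{ij'}(z).
\]
So $i$ masks $j'$ at $z$.

Now $j'$ is both eligible and masked at $z$, so it is large. Any index $i<j'$ that masks it is near and has $t_i(z)\ge\min\{\ell,u_{j'}(z)\}=\ell$.
\end{proof}

\paragraph{Property III: colors reveal little.}
The definition of $C_f(x)$ mentions $f$ at up to $K$ different times. We show that the color can nevertheless be computed from probes that depend only on $x$. Let
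\[
\Pi(x)=\big\{(t_i(x),a):i\in[K],\ a\in\Z,\ |a-u_i(x)|\le30K\big\}.
\]

\begin{lemma}\label{lem:sim}
The answers to the probes in $\Pi(x)$ determine $C_f(x)$.
\end{lemma}
\begin{proof}
An index $i$ is near exactly when one of the probes listed for it hits. So the answers identify the near indices and their values $g_i$, and hence the masked indices. Let $\tau$ be the largest clock of a near index, or $0$ if no index is near. The answers also give $f(0),\dots,f(\tau)$.

We claim that $t_j\le\tau$ for every $j\ge C_f(x)$. Suppose that $t_j>\tau$. Then $\tau<\ell$, and some index greater than $j$ has height above $\tau$. Let $j^*$ be the largest such index. By maximality $t_{j^*}\le\tau$, so
\[
g_{j^*}\ge u_{j^*}-t_{j^*}>0 .
\]
Also, $j^*$ is not masked, because a masking index would be near and have clock at least $\min\{\ell,u_{j^*}\}>\tau$. Hence $j^*$ is eligible and $C_f(x)\ge j^*>j$. This proves the claim.

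We can therefore scan $j=K,K-1,\dots$ and stop at the first eligible index. By the claim, $g_j$ is known for every index that the scan visits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:query}}

If $y$ is a neighbor of $x$, then every probe $(t,a)\in\Pi(y)$ satisfies $|t-t_i(x)|\le1$ and $|a-u_i(x)|\le30K+1$ for some $i$. There are at most $3K(60K+3)\le183K^2$ such probes. By Lemma~\ref{lem:sim}, making all of them answers a neighborhood query at $x$.

Given an algorithm with $Q$ neighborhood queries, run it on $C_f$ in this way. Then simulate one more neighborhood query, at any point of its output. If the output is a trichromatic triple, this last batch contains $\Pi(z)$ for all three points $z$. By Lemma~\ref{lem:end} it contains the probe $(\ell,f(\ell))$.

We have obtained an algorithm for the hidden path that makes at most $183K^2(Q+1)$ probes and succeeds whenever the original algorithm does. Since $\ell\ge N/(10K)$, Lemmas~\ref{lem:det} and~\ref{lem:rand} give the two parts of the theorem.\qed

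\section{PPAD-Hardness in Polynomial Dimension}\label{sec:ppad}

This section proves Theorem~\ref{thm:ppad}. Fix a Sperner coloring $\chi:\Delta^2(T)\to[3]$, with interpolation $\overline\chi$. Let $M=2K$ and
\[
\mathcal W=\{w\in\R_{\ge0}^M:1/3\le\|w\|_\infty\le1\}.
\]

\subsection{Eliminating a group of candidates}

Let $h:[M]\to[3]$. For $w\in\mathcal W$ and $b\in[3]$, let $m_b=\max\{w_a:h(a)=b\}$, or $m_b=0$ if that group is empty. Define
\[
q(w)=\overline\chi\big(m/\|m\|_1\big),\qquad\Phi_h(w)_a=\min\{3Tw_a,\ q_{h(a)}(w)\}.
\]

\begin{lemma}\label{lem:round}
The map $\Phi_h$ sends $\mathcal W$ to $\mathcal W$ and is $24T$-Lipschitz in the $\ell_\infty$ norm. If $\Phi_h(w)$ has a positive entry in each of the three groups, then the roundings of $m/\|m\|_1$ contain a trichromatic triple of $\chi$.
\end{lemma}
\begin{proof}
Since $\|m\|_1\ge1/3$, Lemma~\ref{lem:interp} gives $q_b\le3Tm_b$. So the largest entry of $\Phi_h(w)$ in group $b$ is $\min\{3Tm_b,q_b\}=q_b$. As $q$ is a probability vector with three entries, $\Phi_h(w)\in\mathcal W$. The last assertion also follows, by the first item of Lemma~\ref{lem:interp}.

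Let $\|w-w'\|_\infty=\delta$, and let $m'$ be the vector of group maxima of $w'$. Then $\|m-m'\|_\infty\le\delta$, and
\[
\left|\frac{m_b}{\|m\|_1}-\frac{m'_b}{\|m'\|_1}\right|
\le\frac{\delta}{\|m\|_1}+\frac{m'_b}{\|m'\|_1}\cdot\frac{3\delta}{\|m\|_1}\le12\delta .
\]
The two interior cuts of a point $s\in\Delta^2$ are $s_1$ and $1-s_3$. The third item of Lemma~\ref{lem:interp} thus gives $\|q(w)-q(w')\|_\infty\le24T\delta$, and the Lipschitz bound for $\Phi_h$ follows.
\end{proof}

We use a standard perfect hash family (see~\cite{FK84}).

\begin{fact}\label{fact:hash}
For $R=\lceil9\log M\rceil$, one can construct in time $\poly(M)$ functions $h_1,\dots,h_R:[M]\to[3]$ such that every three-element subset of $[M]$ is mapped onto $[3]$ by some $h_r$.
\end{fact}
\begin{proof}
A random function maps a given triple onto $[3]$ with probability $2/9$. The method of conditional expectations therefore finds a function that handles a $2/9$ fraction of the remaining triples. There are fewer than $M^3$ triples and $(7/9)^9<1/8$, so none remain after $R$ rounds.
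\end{proof}

\subsection{The hard instances}

The candidates are the locations $\zeta_a=(2a-1)/(4K)$ on the cake, for $a\in[M]$. Given $x\in\Delta^k(N)$, write $c_i=c_i(x/N)$ for its cuts, and compute $C(x)$ as follows.
\begin{enumerate}
\item Set $w^0_a(x)=\min\big\{1,\ 4K\min_{0\le i\le K}|\zeta_a-c_i|\big\}$ for $a\in[M]$.
\item For $r=1,\dots,R$, set $w^r(x)=\Phi_{h_r}(w^{r-1}(x))$.
\item Let $a(x)$ be the first index at which $w^R(x)$ is largest.
\item Output the index $i$ with $c_{i-1}<\zeta_{a(x)}<c_i$.
\end{enumerate}

\begin{lemma}\label{lem:valid2}
$C$ is a symmetric Sperner coloring, computable in time polynomial in $k$, $\log N$ and the size of $\chi$. The point $\zeta_{a(x)}$ is at distance at least $1/(12K(3T)^R)$ from every cut of $x$.
\end{lemma}
\begin{proof}
The longest piece has length at least $1/K$, and its midpoint is within $1/(4K)$ of some $\zeta_a$. For that index $w_a^0=1$, so $w^0\in\mathcal W$. By Lemma~\ref{lem:round}, $w^R_{a(x)}\ge1/3$. A round multiplies an entry by at most $3T$, so $w^0_{a(x)}\ge1/(3(3T)^R)$. This gives the distance bound. In particular, the last step is well defined and selects a nonempty piece. The selected interval depends only on the set of cuts, so $C$ is symmetric.

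For the running time, suppose that the entries of $w$ have a common denominator $D$. Then the entries of $m/\|m\|_1$ have the common denominator $D\|m\|_1\le3D$. So do the values of $\theta$ at which its rounding changes, and hence the entries of $q(w)$. Thus $\Phi_h(w)$ has a common denominator at most $3D^2$. We start with $D=N$, so all denominators are at most $(3N)^{2^R}$. As $2^R\le2M^9$, all numbers have polynomially many bits.
\end{proof}

\subsection{Recovering a planar solution}

\begin{lemma}\label{lem:recover}
Suppose $N\ge24K^2(24T)^R$. From any trichromatic triple of $C$, a trichromatic triple of $\chi$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $x,y,z$ be the triple. Corresponding cuts of two neighbors differ by at most $K/N$. Their vectors $w^0$ therefore differ by at most $4K^2/N$ in each entry. By Lemma~\ref{lem:round}, their vectors $w^R$ differ by at most $(24T)^R\cdot4K^2/N\le1/6$ in each entry. It follows that the single vector $w^R(x)$ is positive at each of $a(x)$, $a(y)$ and $a(z)$.

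These three indices are distinct. Indeed, $K/N<1/(12K(3T)^R)$, so by Lemma~\ref{lem:valid2} no cut crosses $\zeta_{a(y)}$ when we pass from $y$ to $x$. Thus $\zeta_{a(y)}$ lies in piece number $C(y)$ of $x$. In the same way, $\zeta_{a(z)}$ lies in piece number $C(z)$ of $x$. The three locations lie in three different pieces of $x$.

By Fact~\ref{fact:hash}, some $h_r$ puts the three indices in different groups. An entry that is zero stays zero in all later rounds, so $w^r(x)$ is positive at all three. By Lemma~\ref{lem:round}, round $r$ of the computation of $C(x)$ encounters a trichromatic triple of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
The reduction is given by Lemmas~\ref{lem:valid2} and~\ref{lem:recover}. Now let $k=k(n)\le\poly(n)$, and let $T$ have $s$ bits. The required lower bound on $N$ is $2^{O(s\log n)}$. It is satisfied by $N=2^n-1$ for $n=As^2$, where $A$ is a large enough constant. Hardness follows from Fact~\ref{fact:cd}. Membership in \PPAD\ follows by restricting the coloring to a two-dimensional face.
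\end{proof}

\section{Applications: Envy-Free Cake Cutting}

\subsection{From colorings to utilities}

We follow the reduction of~\cite{GRRS24}, phrased in terms of roundings. Let $N=\lfloor1/(10\eps)\rfloor$, and let $C$ be a symmetric Sperner coloring of $\Delta^k(N)$. Give every agent the utility
\[
v(x,i)=\frac{1}{2N}\Big(\overline C_i(x)+\frac{x_i}{4}\Big).
\]

\begin{lemma}\label{lem:utility}
The function $v$ is a valid utility. If an allocation with $k$-cut $x$ makes three agents $\eps$-envy-free, then the roundings of $x$ contain a trichromatic triple of $C$.
\end{lemma}
\begin{proof}
Clearly $v\in[0,1]$. By Lemma~\ref{lem:interp}, $v(x,i)$ is positive exactly when $x_i>0$, and its Lipschitz constant in the cuts is at most $(N+1/4)/(2N)\le1$.

Let $x$ and $y$ be equivalent, and match their nonempty pieces in order. Matched pieces have the same endpoints, so they have the same entries in $x^\theta$ and $y^\theta$. All other entries of $x^\theta$ and $y^\theta$ are zero. Since $C$ is symmetric, $C(x^\theta)$ and $C(y^\theta)$ are matched pieces for every $\theta$. Hence matched pieces have equal values.

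Finally, suppose that $\overline C(x)$ has at most two positive entries. One of them is at least $1/2$, so some bundle is worth at least $1/(4N)$. A bundle containing none of the corresponding pieces is worth at most $1/(8N)$. Its owner has envy at least $1/(8N)>\eps$. So at most two agents are $\eps$-envy-free. The claim now follows from the first item of Lemma~\ref{lem:interp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cake}}

\paragraph{Lower bounds.}
All roundings of $x$ are neighbors of the rounding with $\theta=0$. So one neighborhood query answers a value query, and one more recovers a trichromatic triple from the final allocation. Since $N\ge1/(20\eps)$, Theorem~\ref{thm:query} gives the second item.

When $C$ is a circuit, both $v$ and the recovery are computable in polynomial time. For $\eps=2^{-n}$ we have $N\ge2^{n-5}$, so the choice $n=As^2$ in the proof of Theorem~\ref{thm:ppad} still works for a large enough constant $A$. This gives \PPAD-hardness.

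\paragraph{Upper bounds.}
This is the standard Simmons--Su argument~\cite{Su99,DQS12}. Keep all but the first three pieces empty, and let $T=\lceil4/\eps\rceil$. Assign each point $a\in\Delta^2(T)$ to agent $1+((a_1+2a_2)\bmod3)$. Distinct neighbors have distinct owners. Color $a$ by its owner's favorite piece in the division $a/T$, breaking ties by index. This takes three value queries and defines a planar Sperner coloring.

In a trichromatic triple, three agents have three different favorite pieces. Cut the cake at any one point of the triple and give each of the three agents her piece. The remaining pieces are empty and can be distributed arbitrarily. Within the triple, the cuts move by at most $2/T$ in total, so each of the three agents has envy at most $4/T\le\eps$. Fact~\ref{fact:alg} gives the first item, and Fact~\ref{fact:cd} gives membership in \PPAD.\qed

\end{document}
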